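\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}

\begin{document}
\title[Tracking and tipping: an elementary proof]
{Tracking and tipping for asymptotically concave or d-concave equations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamics of a scalar transition equation $x'=g(t,x)$ with concave or d-concave nonautonomous limit equations was classified by Due\~nas, N\'u\~nez and Obaya by means of skewproduct flows and ergodic theory. A short and self-contained proof of their classification is given, under the same hypotheses and by a single argument for both cases.

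The proof has two ingredients: a variation of constants estimate near a hyperbolic approximate solution, and the fact that a ratio, or a cross-ratio, limits the number of approximate solutions which can stay apart on a half-line. Everything else follows from the order of the real line.
\end{abstract}
\maketitle

\section{Introduction}
A system whose law drifts from a past regime to a future one may follow its stable state through the change, or it may lose it. These outcomes are known as {\em tracking\/} and {\em tipping}, and the passage from one to the other as a {\em critical transition}. For autonomous past and future regimes, a standard reference is \cite{apw}. Nonautonomous regimes are treated in \cite{lnor} for quadratic scalar equations, in \cite{lno} for concave ones, and in \cite{dno3} for {\em d-concave\/} ones, i.e., those with concave derivative in the state variable.

Due\~nas, N\'u\~nez and Obaya \cite{dno} removed the concavity conditions from the transition equation itself. They consider
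\begin{equation}\label{eq:tran}
 x'=g(t,x)\,,
\end{equation}
where $g$ approaches $g_\pm$ as $t\to\pm\infty$. The maps $g_\pm$ are either strictly concave, and then each equation $x'=g_\pm(t,x)$ is assumed to have $n=2$ hyperbolic solutions, or strictly d-concave, with $n=3$ hyperbolic solutions. The models $x'=f(t,x,\Gamma(t,x))$ of that paper are instances of \eqref{eq:tran}. Its main result lists all the possible dynamics of \eqref{eq:tran}: see \cite[Theorems 4.6 and 4.7]{dno} for $n=2$ and \cite[Theorems 6.3 and 6.4]{dno} for $n=3$.

The proof in \cite{dno} embeds the equation in its hull and locates the ergodic measures. It finds the signs of the Lyapunov exponents from the theorems of Lusin and Birkhoff, turns these signs into hyperbolic copies of the base, and applies a persistence theorem to truncated equations. For $n=3$, the last steps are taken from \cite{dno3}. We know of no later proof by a different route; the recent work \cite{belu}, for instance, quotes the classification it needs from \cite{lno}.

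None of these tools is used here. The idea is to count. Concavity (or d-concavity) prevents $n+1$ bounded functions which almost solve a limit equation from staying apart on a half-line. On the other hand, a solution either converges to a given hyperbolic solution or stays apart from it. The first fact is applied twice. Applied to the $n$ hyperbolic solutions and one auxiliary solution, it shows that they are uniformly separated and tells which of them attract. Applied to them and a bounded solution of \eqref{eq:tran}, it shows that this solution converges to one of them. Thus each bounded solution carries two indices, one for the past and one for the future, and the classification is read from these indices.

The ingredients have a history. Lemma \ref{lema:tube} is the classical estimate behind stability by first approximation (see \cite[Chapter III]{hale}). The monotonicity of the cross-ratio of four exact solutions is the subject of \cite{cross}; for the analogous property of maps, see \cite[Appendix B]{bomi}. Divided differences are used for d-concave equations in \cite{tineo} and \cite{dno}. The separation property \eqref{eq:sep} and the limit \eqref{eq:der} appear in \cite[Proposition 2.6 and Lemma 4.5]{dno}, and are proved again below. Distinguishing the cases by the position of the pullback attractive and repulsive solutions goes back to \cite{lnor,lno,dno3}. Our contribution is the counting argument for approximate solutions, which replaces the skewproduct theory. The results of \cite{dno} on concavity in measure and on parametric families are neither used nor reproved.

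Section \ref{sec:2} contains the two ingredients. Section \ref{sec:3} describes the solutions of \eqref{eq:tran} near $\pm\infty$, for both values of $n$ at once. Sections \ref{sec:4} and \ref{sec:5} deduce the classification for $n=2$ and $n=3$.

\section{Some preliminary estimates}\label{sec:2}
We fix the terminology, and then prove the two facts on which the paper rests.

\subsection{Admissible equations and hyperbolicity}
A map $h\colon\R\times\R\to\R$ is {\em $C^p$-admissible\/} if $h,\partial_xh,\ldots,\partial_x^ph$ exist and are bounded and uniformly continuous on $\R\times[-R,R]$ for every $R>0$. In this section $h$ is at least $C^1$-admissible, and $x_h(\cdot,s,x)$ is the maximal solution of
\begin{equation}\label{eq:h}
 x'=h(t,x)
\end{equation}
with value $x$ at $s$. All solutions are maximal, and a {\em bounded solution\/} is defined and bounded on $\R$. Two bounded solutions $x,y$ are {\em uniformly separated\/} if $\inf_{\R}|x-y|>0$.

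We call $-\infty$ and $+\infty$ the {\em ends}. A property holds {\em near\/} an end if it holds on a closed half-line with that end. Two functions $x,y$ defined near an end are {\em asymptotic\/} there if $\lim|x-y|=0$, and {\em separated\/} there if $\liminf|x-y|>0$. An {\em approximate solution\/} of \eqref{eq:h} at an end is a function $b$ which is bounded and $C^1$ near it, and such that $b'(t)-h(t,b(t))\to0$ as $t$ tends to it.

A bounded continuous function $b$ is {\em attractive for $h$\/} on a closed interval $\mI$ if there are $k\ge1$ and $\gamma>0$ with
\begin{equation}\label{eq:type}
 \exp\int_s^t h_x(r,b(r))\,dr\le k\,e^{-2\gamma(t-s)}\qquad\text{for all $s\le t$ in $\mI$}\,.
\end{equation}
It is {\em repulsive\/} if the same holds with $-h_x$ in place of $h_x$. These are the two {\em types}. A {\em hyperbolic solution\/} is a bounded solution which has a type on $\R$. The type of a function {\em at an end\/} is its type, if any, near that end.

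\begin{notas}\label{rm:type}
1.~No function has both types at the same end. A bounded solution is hyperbolic if and only if it has the same type at both ends, since a compact piece of the integral in \eqref{eq:type} only affects $k$.

2.~The type at an end is unchanged if we add to the integrand a function which tends to $0$ at that end: shorten the half-line and halve $\gamma$. By the uniform continuity of $h_x$, a continuous function asymptotic to $b$ therefore inherits the type of $b$ at that end.
\end{notas}

A solution $z$ defined near $-\infty$ is {\em locally pullback attractive\/} if there are $s_0\in\R$ and $\delta>0$ such that $x_h(\cdot,s,x)$ exists on $[s,s_0]$ whenever $s\le s_0$ and $|x-z(s)|\le\delta$, and
\[
 \lim_{s\to-\infty}x_h(t,s,z(s)\pm\delta)=z(t)\qquad\text{for all }t\le s_0\,.
\]
Reversing time gives the notion of a {\em locally pullback repulsive\/} solution. Time reversal replaces $h(t,x)$ by $-h(-t,x)$, and it exchanges the two ends and the two types.

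\subsection{Solutions close to an approximate solution}
\begin{lema}\label{lema:tube}
Let $b$ be a bounded $C^1$ function satisfying \eqref{eq:type}. There is $\rho>0$ with the following property. If $[s,t]\subseteq\mI$, $|b'-h(\cdot,b)|\le\eta$ on $[s,t]$, and $k\,|x-b(s)|+k\eta/\gamma<\rho$, then $x_h(t,s,x)$ exists and
\begin{equation}\label{eq:tube}
 |x_h(t,s,x)-b(t)|\le k\,e^{-\gamma(t-s)}|x-b(s)|+k\eta/\gamma\,.
\end{equation}
\end{lema}
\begin{proof}
Choose $\rho$ so that $|h_x(r,y)-h_x(r,b(r))|\le\gamma$ if $r\in\mI$ and $|y-b(r)|\le\rho$. The difference $w:=x_h(\cdot,s,x)-b$ solves $w'=pw+q$, with
\[
 p(r):=\int_0^1h_x\big(r,b(r)+\theta w(r)\big)\,d\theta\,,\qquad q(r):=h(r,b(r))-b'(r)\,.
\]
As long as $|w|\le\rho$ we have $p\le h_x(\cdot,b)+\gamma$, and so variation of constants gives \eqref{eq:tube}. The right-hand side of \eqref{eq:tube} is less than $\rho$. Hence $|w|$, which starts below $\rho$, cannot reach $\rho$ on $[s,t]$, and the solution exists on all of $[s,t]$.
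\end{proof}

\begin{prop}\label{prop:local}
Let $b$ be an approximate solution of \eqref{eq:h} at an end, and suppose that it has a type there.
\begin{itemize}
\item[\rm(i)] Every solution defined near that end is either asymptotic to $b$ or separated from $b$.
\item[\rm(ii)] If the end is $-\infty$ and $b$ is attractive (resp.~the end is $+\infty$ and $b$ is repulsive), then exactly one solution is asymptotic to $b$, and it is locally pullback attractive (resp.~repulsive).
\end{itemize}
\end{prop}
\begin{proof}
By time reversal, we may assume that $b$ satisfies \eqref{eq:type} on a half-line $\mI$ with the given end. Let $\eta(t)$ be the supremum of $|b'-h(\cdot,b)|$ between $t$ and that end. Then $\eta(t)\to0$, and we shorten $\mI$ to get $k\eta/\gamma<\rho/2$ on it.

(i) If a solution $x$ is not separated from $b$, then $x(s_j)-b(s_j)\to0$ along a sequence $(s_j)$ tending to the end. Apply \eqref{eq:tube} with $s=s_j$ for large $j$. If the end is $+\infty$, we get
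\[
 \sup_{t\ge s_j}|x(t)-b(t)|\le k\,|x(s_j)-b(s_j)|+k\eta(s_j)/\gamma\to0\,.
\]
If it is $-\infty$, we fix $t$ and let $j\to\infty$ to get $|x(t)-b(t)|\le k\eta(t)/\gamma$. In both cases $x$ is asymptotic to $b$.

(ii) Now $\mI=(-\infty,T]$. By \eqref{eq:tube}, the solutions $x_j:=x_h(\cdot,T-j,b(T-j))$ satisfy $|x_j-b|\le k\eta/\gamma$ on $[T-j,T]$. Let $z$ be a solution whose value at $T$ is a limit point of $(x_j(T))$. By continuous dependence, $z$ obeys the same bound, and thus exists on $\mI$. So $z$ is asymptotic to $b$, and attractive at $-\infty$ by Remark \ref{rm:type}.2. Lemma \ref{lema:tube}, applied to $z$ with $\eta=0$, gives $s_0\in\R$ and $k_0,\gamma_0,\delta>0$ such that
\[
 |x_h(t,s,x)-z(t)|\le k_0\,\delta\,e^{-\gamma_0(t-s)}\qquad\text{if $s\le t\le s_0$ and $|x-z(s)|\le\delta$}\,.
\]
Letting $s\to-\infty$ shows that $z$ is locally pullback attractive, and also that any solution asymptotic to $z$ coincides with $z$.
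\end{proof}

Taking $b$ to be a hyperbolic solution in (i) and (ii), we obtain:
\begin{equation}\label{eq:sep}
\parbox{0.85\textwidth}{\em an attractive (resp.~repulsive) hyperbolic solution is separated at $-\infty$ (resp.~$+\infty$) from every other solution defined near that end.}
\end{equation}

\subsection{Divided differences and cross-ratios}
The divided differences of a function $\varphi$ at distinct nodes are
\[
 \varphi[y_1,y_2]:=\frac{\varphi(y_2)-\varphi(y_1)}{y_2-y_1}\,,\qquad
 \varphi[y_1,y_2,y_3]:=\frac{\varphi[y_2,y_3]-\varphi[y_1,y_2]}{y_3-y_1}\,,
\]
and they are symmetric in the nodes. For $\varphi\in C^{n-1}$, the Hermite--Genocchi formula (see \cite{boor}) reads
\begin{equation}\label{eq:HG}
 \varphi[y_1,\ldots,y_n]=\frac1{(n-1)!}\int\varphi^{(n-1)}(\theta_1y_1+\cdots+\theta_ny_n)\,d\mu(\theta)\,,
\end{equation}
where $\mu$ is the uniform probability on the simplex $\{\theta_i\ge0,\ \sum\theta_i=1\}$. The next lemma is the only place where concavity acts.

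\begin{lema}\label{lema:count}
Let $n\in\{2,3\}$, and let $h$ be $C^{n-1}$-admissible, with
\begin{equation}\label{eq:conc}
 \inf_{t\in\R}\big(\partial_x^{n-1}h(t,y_1)-\partial_x^{n-1}h(t,y_2)\big)>0\qquad\text{whenever }y_1<y_2\,.
\end{equation}
Then, at either end, \eqref{eq:h} does not have $n+1$ pairwise separated approximate solutions.
\end{lema}
\begin{proof}
Suppose that it does. Near the end they are ordered, $x_1<\cdots<x_{n+1}$, with values in some $[-R,R]$ and with gaps $x_{i+1}-x_i\ge d>0$.

There is $c>0$ such that the difference in \eqref{eq:conc} is at least $c$ for all $t$ and all $y_1,y_2\in[-R,R]$ with $y_2-y_1\ge d$. Indeed, $\partial_x^{n-1}h(t,\cdot)$ decreases, $[y_1,y_2]$ contains two consecutive points of $(d/2)\Z$, and there are finitely many such pairs in $[-R,R]$. Replacing the nodes $x_1,\ldots,x_n$ by $x_2,\ldots,x_{n+1}$ moves the argument in \eqref{eq:HG} to the right by at least $d$. Hence
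\[
 \Delta:=h[x_1,\ldots,x_n]-h[x_2,\ldots,x_{n+1}]\ge c/2\,,
\]
where the divided differences are those of $h(t,\cdot)$ at the nodes $x_i(t)$.

For $i<j$ we have $(\log(x_j-x_i))'=h[x_i,x_j]+o(1)$. If $n=2$, this gives
\[
 \Big(\log\frac{x_2-x_1}{x_3-x_2}\Big)'=\Delta+o(1)\,.
\]
If $n=3$, it gives
\[
\begin{split}
 \Big(\log\frac{(x_3-x_1)(x_4-x_2)}{(x_2-x_1)(x_4-x_3)}\Big)'
 &=\big(h[x_1,x_3]-h[x_1,x_2]\big)-\big(h[x_3,x_4]-h[x_2,x_4]\big)+o(1)\\
 &=(x_3-x_2)\,\Delta+o(1)\,.
\end{split}
\]
In both cases a bounded function has derivative bounded below by a positive constant on a half-line, which is impossible.
\end{proof}

\section{The past and the future of a transition equation}\label{sec:3}
From now on $n\in\{2,3\}$, and $g,g_-,g_+$ satisfy the following conditions. They are {\bf gc1}--{\bf gc5} of \cite{dno} if $n=2$, and {\bf gd1}--{\bf gd5} if $n=3$.
\begin{itemize}
\item[\bf h1] $g$, $g_-$ and $g_+$ are $C^{n-1}$-admissible.
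\item[\bf h2] $g(t,x)-g_\pm(t,x)\to0$ as $t\to\pm\infty$, uniformly for $x$ in compact sets.
\item[\bf h3] For $h=g,g_-,g_+$, and uniformly in $t$,
\[
 \limsup_{x\to\infty}h(t,x)<0\qquad\text{and}\qquad\limsup_{x\to-\infty}\,(-1)^nh(t,x)<0\,.
\]
\item[\bf h4] $g_-$ and $g_+$ satisfy \eqref{eq:conc}.
\item[\bf h5] Each equation $x'=g_\pm(t,x)$ has $n$ hyperbolic solutions $b_1^\pm<\cdots<b_n^\pm$.
\end{itemize}

\begin{nota}\label{rm:coer}
By {\bf h3}, every solution of any of the three equations is bounded from above as time increases. It is bounded from below as time decreases if $n=2$, and as time increases if $n=3$.
\end{nota}

Condition {\bf h5} assumes nothing about types or separation. Both come from counting.

\begin{lema}\label{lema:limit}
The solution $b_i^\pm$ is attractive if $n-i$ is even and repulsive if $n-i$ is odd, and $b_1^\pm,\ldots,b_n^\pm$ are pairwise uniformly separated.
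\end{lema}
\begin{proof}
Fix a sign and omit it. Suppose that $b_i$ and $b_{i+1}$ have the same type, and add to the list $b_1<\cdots<b_n$ a solution lying between these two. Since $n\le3$, every pair of neighbors in the new list contains $b_i$ or $b_{i+1}$. By \eqref{eq:sep}, these $n+1$ bounded solutions are pairwise separated at one of the ends, contrary to Lemma \ref{lema:count}. So the types alternate.

Suppose that $b_n$ is repulsive, and add instead a solution above $b_n$. It is bounded near $+\infty$ by Remark \ref{rm:coer}. Now every pair of neighbors contains a repulsive hyperbolic solution, and we reach the same contradiction at $+\infty$. So $b_n$ is attractive.

Finally, $b_i$ and $b_{i+1}$ have opposite types, so \eqref{eq:sep} separates them at both ends. As they never meet, they are uniformly separated.
\end{proof}

\begin{prop}\label{prop:ends}
\begin{itemize}
\item[\rm(i)] A solution of \eqref{eq:tran} which is bounded near $\pm\infty$ is asymptotic there to exactly one $b_i^\pm$, and has its type at that end. We call $i$ the {\em index\/} of the solution at $\pm\infty$.
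\item[\rm(ii)] If $b_i^-$ is attractive (resp.~$b_i^+$ is repulsive), then exactly one solution $z$ of \eqref{eq:tran} has index $i$ at $-\infty$ (resp.~$+\infty$), and it is locally pullback attractive (resp.~repulsive). Among the solutions bounded near that end, those above $z$ have index greater than $i$, and those below $z$ have index less than $i$.
\end{itemize}
\end{prop}
\begin{proof}
Put $D:=g-g_\pm$. For $\theta>0$, the mean value theorem gives
\[
 |D_x(t,x)|\le\frac{|D(t,x+\theta)-D(t,x)|}{\theta}+\sup_{|y-x|\le\theta}|D_x(t,y)-D_x(t,x)|\,.
\]
Letting $t\to\pm\infty$ and then $\theta\to0$, we deduce from {\bf h2} and {\bf h1} that
\begin{equation}\label{eq:der}
 \lim_{t\to\pm\infty}\big(g_x(t,x)-(g_\pm)_x(t,x)\big)=0\quad\text{uniformly for $x$ in compact sets.}
\end{equation}
By {\bf h2}, \eqref{eq:tran} and $x'=g_\pm(t,x)$ have the same approximate solutions at $\pm\infty$. By \eqref{eq:der} and Remark \ref{rm:type}.2, $b_i^\pm$ has the same type at $\pm\infty$ for $g$ as for $g_\pm$. So Proposition \ref{prop:local} applies with $h=g$ and $b=b_i^\pm$.

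Let $x$ be a solution of \eqref{eq:tran} bounded near $\pm\infty$. If it were asymptotic to none of the $b_i^\pm$, it would be separated from all of them. Then $x,b_1^\pm,\ldots,b_n^\pm$ would contradict Lemma \ref{lema:count} for $g_\pm$. Lemma \ref{lema:limit} shows that the index is unique, and Remark \ref{rm:type}.2 gives the type. This proves (i). The first assertion of (ii) is Proposition \ref{prop:local}(ii). The second follows from it, since a higher solution cannot have a lower index.
\end{proof}

The {\em itinerary\/} of a bounded solution of \eqref{eq:tran} is the pair $(i,j)$ of its indices at $-\infty$ and $+\infty$. Remark \ref{rm:type}.1, Lemma \ref{lema:limit} and Proposition \ref{prop:ends}(i) yield two rules.
\begin{itemize}
\item[\bf r1] A bounded solution with itinerary $(i,j)$ is hyperbolic if and only if $i-j$ is even. In that case it has the type of $b_i^-$.
\item[\bf r2] Two bounded solutions are uniformly separated if and only if their itineraries differ in both entries.
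\end{itemize}

\section{The asymptotically concave case}\label{sec:4}
Assume {\bf h1}--{\bf h5} with $n=2$, and write $\tilde r_\pm:=b_1^\pm$ (repulsive) and $\tilde a_\pm:=b_2^\pm$ (attractive). The next two results are \cite[Theorems 4.6 and 4.7]{dno}.

\begin{teor}\label{th:Csol}
\begin{itemize}
\item[\rm(i)] Exactly one solution $a_g$ of \eqref{eq:tran} is asymptotic to $\tilde a_-$ at $-\infty$, and it is locally pullback attractive. For $s$ in its domain, $x_g(\cdot,s,x)$ is asymptotic to $\tilde r_-$ at $-\infty$ if and only if $x<a_g(s)$, and it is unbounded from above as time decreases if and only if $x>a_g(s)$.
\item[\rm(ii)] Exactly one solution $r_g$ is asymptotic to $\tilde r_+$ at $+\infty$, and it is locally pullback repulsive. For $s$ in its domain, $x_g(\cdot,s,x)$ is asymptotic to $\tilde a_+$ at $+\infty$ if and only if $x>r_g(s)$, and it is unbounded from below as time increases if and only if $x<r_g(s)$.
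\item[\rm(iii)] The following are equivalent: there is a bounded solution; $a_g$ and $r_g$ are bounded solutions; $r_g(s)\le a_g(s)$ for some $s$ in both domains. If they hold, the bounded solutions are exactly the solutions $b$ with $r_g\le b\le a_g$.
\end{itemize}
\end{teor}
\begin{proof}
Proposition \ref{prop:ends}(ii) provides $a_g$ and $r_g$. A solution below $a_g$ is bounded near $-\infty$ by Remark \ref{rm:coer}, and its index there is less than $2$. A solution above $a_g$ cannot be bounded as time decreases, since its index would exceed $2$. This proves (i), and (ii) is symmetric.

If $b$ is a bounded solution, then (i) gives $a_g\ge b$ on the domain of $a_g$. So $a_g$ is a bounded solution by Remark \ref{rm:coer}. In the same way $r_g$ is a bounded solution and $r_g\le b$. Conversely, if $r_g(s)\le x\le a_g(s)$, then $x_g(\cdot,s,x)$ is bounded by (i) and (ii). This proves (iii).
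\end{proof}

\begin{teor}\label{th:Ccases}
Equation \eqref{eq:tran} is in exactly one of the following cases.
\begin{itemize}
\item {\sc Case A}: $r_g<a_g$ form an attractor-repeller pair, i.e., they are uniformly separated hyperbolic solutions, $a_g$ attractive and $r_g$ repulsive. Moreover, $a_g-\tilde a_\pm\to0$ and $r_g-\tilde r_\pm\to0$ as $t\to\pm\infty$. There is no other hyperbolic solution and no other uniformly separated pair.
\item {\sc Case B}: $r_g=a_g$ is the only bounded solution. It is locally pullback attractive and repulsive, and it is not hyperbolic.
\item {\sc Case C}: no solution is bounded.
\end{itemize}
\end{teor}
\begin{proof}
Outside {\sc Case C}, Theorem \ref{th:Csol}(iii) shows that $r_g\le a_g$ are the extreme bounded solutions. If they coincide, their itinerary is $(2,1)$, and {\bf r1} gives {\sc Case B}. Otherwise, by Theorem \ref{th:Csol}(i) and (ii), the itineraries are $(1,1)$ for $r_g$, $(2,2)$ for $a_g$, and $(1,2)$ for all the solutions in between. Then {\bf r1} and {\bf r2} give {\sc Case A}.
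\end{proof}

The proof of the concave classification is complete. Two comments relate its wording to that of \cite{dno}.

\begin{notas}
1.~In \cite[Theorem 4.6(iii)]{dno}, ``globally defined'' must be read as ``globally defined and bounded'', which is how it is applied there. For instance, take $g_\pm(t,x):=2-\sqrt{1+x^2}$ and $g:=g_\pm-\phi(t)$, where $\phi\ge0$ is continuous, compactly supported, and equal to $2$ on $[0,5]$. All solutions are global. A bounded one would stay in $[-2,2]$ and satisfy $x'\le-1$ on $[0,5]$, so there is none.

2.~An attractor-repeller pair is equivalently described in \cite{dno} as a pair of hyperbolic copies of the hull. This form also follows from our results. Let $\Omega$ be the closure of the translates $g(\cdot+t,\cdot)$ in the compact-open topology. By Ascoli's theorem, $\Omega$ is compact, its elements are $C^1$-admissible with common bounds and moduli, and convergence in $\Omega$ entails locally uniform convergence of the $x$-derivatives. In {\sc Case A}, let $\mK$ be the closure of $\{(g(\cdot+t,\cdot),a_g(t))\,|\;t\in\R\}$ in $\Omega\times\R$. It is compact and invariant, and it projects onto $\Omega$. Passing to the limit, each $(\omega,x)\in\mK$ is the initial datum of a bounded solution of $x'=\omega(t,x)$ which satisfies \eqref{eq:type} on $\R$ with the constants of $a_g$.

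For each $\omega$ there is only one such solution. If $\omega$ is a translate of $g$, this is Theorem \ref{th:Ccases}. Otherwise $\omega$ is a limit of translates of $g_-$ or $g_+$, so it satisfies \eqref{eq:conc}, and the first paragraph of the proof of Lemma \ref{lema:limit} applies. Hence $\mK$ is the graph of a continuous map on $\Omega$. It attracts exponentially and uniformly by Lemma \ref{lema:tube}, with $\eta=0$ and a common $\rho$. In the same way $r_g$ gives a repulsive graph, which lies below $\mK$ by uniform separation.
\end{notas}

\section{The asymptotically d-concave case}\label{sec:5}
Assume {\bf h1}--{\bf h5} with $n=3$, and write $\tilde l_\pm:=b_1^\pm$ and $\tilde u_\pm:=b_3^\pm$ (attractive), and $\tilde m_\pm:=b_2^\pm$ (repulsive). The next two results are \cite[Theorems 6.3 and 6.4]{dno}.

\begin{teor}\label{th:Dsol}
\begin{itemize}
\item[\rm(i)] Exactly one solution $l_g$ of \eqref{eq:tran} is asymptotic to $\tilde l_-$ at $-\infty$, and exactly one solution $u_g$ to $\tilde u_-$. They are locally pullback attractive, and they are the lowest and the highest bounded solution. The solution $x_g(\cdot,s,x)$ is asymptotic to $\tilde m_-$ at $-\infty$ if and only if $l_g(s)<x<u_g(s)$.
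\item[\rm(ii)] Exactly one solution $m_g$ is asymptotic to $\tilde m_+$ at $+\infty$, and it is locally pullback repulsive. For $s$ in its domain, $x_g(\cdot,s,x)$ is asymptotic at $+\infty$ to $\tilde u_+$ if and only if $x>m_g(s)$, and to $\tilde l_+$ if and only if $x<m_g(s)$.
\end{itemize}
\end{teor}
\begin{proof}
Proposition \ref{prop:ends}(ii) provides $l_g$, $u_g$ and $m_g$. By Remark \ref{rm:coer}, every solution is bounded near $+\infty$. So its index there is $3$ if it lies above $m_g$ and $1$ if it lies below, which proves (ii). For the same reason, $l_g<u_g$ are bounded solutions. A solution strictly between them is bounded, and its index at $-\infty$ is $2$. A solution above $u_g$ or below $l_g$ cannot be bounded near $-\infty$, since no index is left for it. This proves (i).
\end{proof}

\begin{teor}\label{th:Dcases}
Equation \eqref{eq:tran} is in exactly one of the following cases.
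\begin{itemize}
\item {\sc Case A}: $l_g<m_g<u_g$. These are the only hyperbolic solutions; $l_g$ and $u_g$ are attractive and $m_g$ is repulsive. They are asymptotic to $\tilde l_\pm$, $\tilde m_\pm$ and $\tilde u_\pm$, respectively, at $\pm\infty$. The only solution uniformly separated from both $l_g$ and $u_g$ is $m_g$.
\item {\sc Case B}: there is just one hyperbolic solution, and it is attractive. The only solution uniformly separated from it is $m_g$, which is locally pullback attractive and repulsive. One of the following holds.
\begin{itemize}
\item {\sc B1}: $m_g=l_g$, and the hyperbolic solution is $u_g$. At $+\infty$, $u_g$ is asymptotic to $\tilde u_+$ and $l_g$ to $\tilde m_+$.
\item {\sc B2}: $m_g=u_g$, and the hyperbolic solution is $l_g$. At $+\infty$, $l_g$ is asymptotic to $\tilde l_+$ and $u_g$ to $\tilde m_+$.
\end{itemize}
\item {\sc Case C}: no two solutions are uniformly separated, and $m_g$ is unbounded. The only hyperbolic solutions are $l_g$ and $u_g$, and both are attractive. One of the following holds.
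\begin{itemize}
\item {\sc C1}: $m_g<l_g$ on the domain of $m_g$, and both $l_g$ and $u_g$ are asymptotic to $\tilde u_+$ at $+\infty$.
\item {\sc C2}: $m_g>u_g$ on the domain of $m_g$, and both $l_g$ and $u_g$ are asymptotic to $\tilde l_+$ at $+\infty$.
\end{itemize}
\end{itemize}
\end{teor}
\begin{proof}
The solution $m_g$ has five possible positions relative to $l_g<u_g$. In each of them, Theorem \ref{th:Dsol} gives the itineraries of all the bounded solutions:
\[
\begin{array}{c|c|ccc}
 \text{Case}&\text{position}&l_g&\text{solutions in between}&u_g\\ \hline
 \text{C1}&m_g<l_g&(1,3)&(2,3)&(3,3)\\
 \text{B1}&m_g=l_g&(1,2)&(2,3)&(3,3)\\
 \text{A}&l_g<m_g<u_g&(1,1)&(2,1),\ (2,2),\ (2,3)&(3,3)\\
 \text{B2}&m_g=u_g&(1,1)&(2,1)&(3,2)\\
 \text{C2}&m_g>u_g&(1,1)&(2,1)&(3,1)
\end{array}
\]
Only $m_g$ has second index $2$. In the first and last rows it lies outside $[l_g,u_g]$, so it is unbounded. The limits are read from the table, the assertions on hyperbolicity from {\bf r1}, and those on uniform separation from {\bf r2}. The pullback properties are part of Theorem \ref{th:Dsol}.
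\end{proof}

\end{document}
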